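\documentclass[12pt]{amsart}

\usepackage{amsthm, amsmath, amssymb, fullpage}

\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\renewcommand{\Re}{\operatorname{Re}}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof that saturated polynomials give extreme points}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Knese proved that if $p$ is a $\T^2$-saturated polynomial with
$\tilde{p}(0,0)=0$ and $p-\tilde{p}$ irreducible, then
$(p+\tilde{p})/(p-\tilde{p})$ is extreme among the normalized
holomorphic functions on the bidisk with positive real part.
We give a short, self-contained proof. It consists of a pointwise
bound for perturbations on the curve $p=\tilde{p}$ and a count of the
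zeros of a polynomial in one variable. The same bound shows that
irreducibility is not necessary for extremality.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Write $\D$ for the open unit disk and $\T$ for its boundary.
The holomorphic functions $f$ on $\D^d$ with $\Re f>0$ and $f(0)=1$
form a compact convex set, which we call $PRP_d$ as in \cite{Knese}.
When $d=1$ its extreme points are the Herglotz kernels. The problem of
describing them for $d>1$ goes back to Rudin \cite{RudinICM}.
Forelli \cite{Forelli} showed that a factorization of the Cayley
transform $(f-1)/(f+1)$ obstructs extremality, and McDonald
\cite{McDonald2} found an extreme point with an absolutely continuous
boundary measure.

More is known when the Cayley transform is a rational inner function.
McDonald \cite{McDonald1} showed that the face of such an $f$ is finite
dimensional, and Knese \cite{Knese} gave a condition in two variables
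under which the face is a single point. Knese's theorem is the subject
of this note.

Let $p\in\C[z,w]$ have bidegree at most $(n,m)$, and define its
reflection by
\[
\tilde{p}(z,w)=z^nw^m\,\overline{p(1/\bar{z},1/\bar{w})}.
\]
The intersection multiplicity of two polynomials at $\zeta\in\C^2$ is
$I_\zeta(g_1,g_2)=\dim\mathcal{O}_\zeta/(g_1,g_2)$, where
$\mathcal{O}_\zeta$ is the local ring of $\C[z,w]$ at $\zeta$.

\begin{definition}
The polynomial $p$ is \emph{scattering stable} if it does not vanish in
$\D^2$ and is relatively prime to $\tilde{p}$. It is
\emph{$\T^2$-saturated} if in addition
\[
\sum_{\zeta\in\T^2} I_\zeta(p,\tilde{p})=2nm.
\]
\end{definition}

In \cite{Knese} these terms are defined with $(n,m)$ equal to the
bidegree of $p$. We will not need that restriction.

\begin{theorem}[{Knese \cite[Theorem 1.5]{Knese}}]\label{main}
Suppose $p$ is scattering stable and $\T^2$-saturated,
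$\tilde{p}(0,0)=0$, and $p-\tilde{p}$ is irreducible. Then
\[
f=\frac{p+\tilde{p}}{p-\tilde{p}}
\]
is an extreme point of $PRP_2$.
\end{theorem}

The simplest example in two variables is $p=2-z-w$, for which
$f=(1-z)(1-w)/(1-zw)$.

The proof in \cite{Knese}, which is the only one we know of, starts
from McDonald's description of faces. It then forms the Schur--Cohn
matrices of $p$ and of two perturbations of $p$, factors all three by
the matrix Fej\'er--Riesz lemma, and shows that the quotients of the
factors are constant. An eigenvalue argument and a separate treatment
of a degenerate case finish the proof. We replace the Schur--Cohn
matrices and everything built on them by the scalar inequality in
part (b) below.

\begin{prop}\label{perturb}
Let $p$ be scattering stable with $\tilde{p}(0,0)=0$, and put
$q=p-\tilde{p}$ and $f=(p+\tilde{p})/q$. Suppose $f\pm h\in PRP_2$, and
set $v=qh/2$. Then
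\begin{enumerate}
\item[(a)] $v$ is a polynomial of bidegree at most $(n,m)$, and its
constant term and its coefficient of $z^nw^m$ are zero;
\item[(b)] $|v(\zeta)|\leq|p(\zeta)|$ at every $\zeta\in\T^2$ with
$q(\zeta)=0$.
\end{enumerate}
\end{prop}

The idea is that $v/p$ has no poles on the curve $q=0$. Saturation
places all possible poles on $\T^2$, and (b) excludes them there. If
the curve is irreducible, $v/p$ must be constant on it, and then (a)
forces $v=0$. We carry this out with a resultant, so no theory of
singular curves is needed.

Part (a) is contained in McDonald's theorem \cite{McDonald1}. It is
proved there and in \cite{Knese} by slicing; we prove it in a few lines
by the familiar device of comparing Fourier supports. Three ingredients
are adapted from \cite{Knese}: expanding the positivity inequality at a
boundary point, applying Hurwitz's theorem on $\T\times\D$, and reading
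saturation as a statement about the zeros of a resultant. Part (b) can
be viewed as a pointwise form of the domination of boundary measures.
The boundary measure of $f$ is a Clark measure carried by the curve
$q=0$, and it is computed in \cite{BCS,ABBCS}. The principle that a
nonnegative function on a curve is extreme when all its zeros are real
is classical for trigonometric polynomials; see \cite{BBS} for real
algebraic curves and \cite{KNP} for the related cones of interlacers.
None of the results in these papers is used below.

Knese also conjectured \cite[Conjecture 1.7]{Knese} that if $f$ is
extreme, then $p$ is saturated and $p-\tilde{p}$ is irreducible.
Proposition \ref{perturb} shows that the second conclusion can fail.

\begin{prop}\label{reducible}
For $p=2-z^2-w^2$, the function $(p+\tilde{p})/(p-\tilde{p})$ is an
extreme point of $PRP_2$, although $p-\tilde{p}$ is reducible.
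\end{prop}

Theorem \ref{main} is proved in Sections
\ref{secperturb}--\ref{secproof}. Proposition \ref{reducible}, which
plays no part in that proof, is proved in Section \ref{secexample}.

\section{Proof of Proposition \ref{perturb}}\label{secperturb}

We write $g_{jk}$ for the coefficient of $z^jw^k$ in $g$.
Since $p(0,0)\neq0=\tilde{p}(0,0)$, we have
\begin{equation}\label{corners}
\tilde{p}_{00}=p_{nm}=0,\qquad \tilde{p}_{nm}=\overline{p_{00}}\neq0.
\end{equation}
In particular $(n,m)\neq(0,0)$, and $q$ has bidegree exactly $(n,m)$.

Recall that $|\tilde{p}|=|p|$ on $\T^2$ and $|\tilde{p}|\leq|p|$ on
$\D^2$. (For the inequality, apply the maximum principle to the
reflection of $p(rz,rw)$ divided by $p(rz,rw)$, and let $r\nearrow1$.)
It is strict on $\D^2$ because $\tilde{p}/p$ vanishes at the origin.
So $q$ has no zeros in $\D^2$, and $f\in PRP_2$ with
\begin{equation}\label{Ref}
\Re f=\frac{|p|^2-|\tilde{p}|^2}{|q|^2}.
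\end{equation}
The hypothesis $f\pm h\in PRP_2$ gives $h(0,0)=0$ and
$|\Re h|\leq\Re f$. Hence
\begin{equation}\label{bound}
|q\Re h|\leq|qf|\leq2|p|\quad\text{on }\D^2.
\end{equation}

\begin{proof}[Proof of (a)]
Consider
\[
u=q\Re h=v+\tfrac12q\bar{h}.
\]
By \eqref{bound}, $u$ is bounded. By \eqref{Ref} and
$|\Re h|\leq\Re f$, we have $u(r\zeta)\to0$ as $r\nearrow1$ whenever
$\zeta\in\T^2$ and $q(\zeta)\neq0$, hence for almost every $\zeta$.
By dominated convergence, each Fourier coefficient of
$\zeta\mapsto u(r\zeta)$ tends to $0$.

Since $h(0,0)=0$, the Fourier series of $(q\bar{h})(r\zeta)$ involves
only indices $(j,k)\neq(n,m)$ with $j\leq n$ and $k\leq m$. For any
other pair $j,k\geq0$, the Fourier coefficient of $u(r\zeta)$ is
$r^{j+k}v_{jk}$, and so $v_{jk}=0$. Finally, $v_{00}=0$ because
$h(0,0)=0$.
\end{proof}

\begin{proof}[Proof of (b)]
Since $v\bar{q}=\frac12|q|^2h$, inequality \eqref{bound} says that
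\begin{equation}\label{bound2}
|\Re(v\bar{q})|\leq|p|\,|q|\quad\text{on }\D^2.
\end{equation}
The polynomial $x\mapsto q((1-x)\zeta)$ vanishes at $x=0$ but not at
$x=1$, so it equals $\kappa x^\ell+O(x^{\ell+1})$ with $\kappa\neq0$
and $\ell\geq1$. Fix $|\theta|<\pi/2$. For small $\epsilon>0$, the
point $(1-\epsilon e^{i\theta})\zeta$ lies in $\D^2$. Evaluate
\eqref{bound2} there, divide by $\epsilon^\ell$, and let
$\epsilon\to0$ to get
\[
\bigl|\Re\bigl(v(\zeta)\bar{\kappa}e^{-i\ell\theta}\bigr)\bigr|
\leq|p(\zeta)|\,|\kappa|.
\]
By continuity this holds for $|\theta|\leq\pi/2$. In that range
$e^{-i\ell\theta}$ covers a closed half circle, so we can choose
$\theta$ to make $v(\zeta)\bar{\kappa}e^{-i\ell\theta}$ real. This
gives $|v(\zeta)|\leq|p(\zeta)|$.
\end{proof}

\section{Preliminaries for Theorem \ref{main}}\label{secprelim}

In this section and the next, $q=p-\tilde{p}$ is irreducible.
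Exchanging the variables if necessary, we assume $m\geq1$.
Let $a(z)$ be the coefficient of $w^m$ in $q$.

\begin{lemma}\label{roots}
If $z_0\in\T$, then $a(z_0)\neq0$ and all $m$ roots of $q(z_0,\cdot)$
lie on $\T$.
\end{lemma}

\begin{proof}
Since $q$ is irreducible and depends on $w$, it is not divisible by
$z-z_0$. So $q(z_0,\cdot)$ is not identically zero. It is the limit as
$r\nearrow1$ of $q(rz_0,\cdot)$, so by Hurwitz's theorem it has no
roots in $\D$. The identity $\tilde{q}=-q$ reads
\[
q(z_0,w)=-z_0^nw^m\,\overline{q(z_0,1/\bar{w})}.
\]
Thus there are no roots with $|w|>1$, and
$a(z_0)=-z_0^n\,\overline{q(z_0,0)}\neq0$.
\end{proof}

For a polynomial $g$ of bidegree at most $(n,m)$, let $R_g(z)$ be the
resultant of $q$ and $g$ with respect to $w$, both regarded as having
degree $m$ in $w$. We use four textbook properties of resultants; see
\cite[Chapter IV, \S8]{Lang} and \cite[\S1.2 and Appendix A.2]{Fulton}.
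\begin{enumerate}
\item[(R1)] $\deg R_g\leq2nm$, since $R_g$ is a $2m\times2m$
determinant with entries of degree at most $n$.
\item[(R2)] If $a(z)\neq0$ and $w_1,\dots,w_m$ are the roots of
$q(z,\cdot)$, then
\[
R_g(z)=a(z)^m\prod_{j=1}^m g(z,w_j).
\]
\item[(R3)] $R_g\equiv0$ exactly when $q$ and $g$ have a common factor
involving $w$. As $q$ is irreducible, this means that $q$ divides $g$.
\item[(R4)] If $R_g\not\equiv0$ and $a(z_0)\neq0$, then $R_g$ vanishes
at $z_0$ to order $\sum_{w_0\in\C}I_{(z_0,w_0)}(q,g)$.
\end{enumerate}
Property (R4) is the usual way of computing intersection
multiplicities. It holds because, over the local ring $A$ of $\C[z]$ at
$z_0$, multiplication by $g$ on the free module $A[w]/(q)$ has
determinant $R_g/a^m$, and the order of this determinant is the
dimension of the cokernel $A[w]/(q,g)$.

\section{Completion of the proof of Theorem \ref{main}}\label{secproof}

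Suppose $f\pm h\in PRP_2$, and let $v=qh/2$. We must show that $v=0$.

The pairs $q,p$ and $p,\tilde{p}$ generate the same ideal. In
particular $q$ does not divide $p$, so $R_p\not\equiv0$ by (R3). By
saturation, Lemma \ref{roots} and (R4), the polynomial $R_p$ has $2nm$
zeros on $\T$, counted with multiplicity.

Choose $z_0\in\T$ with $R_p(z_0)\neq0$, and let $w_0$ be a root of
$q(z_0,\cdot)$. Then $p(z_0,w_0)\neq0$ by (R2), so we can choose
$c\in\C$ such that
\[
g=v-cp
\]
vanishes at $(z_0,w_0)$. By Proposition \ref{perturb}, $g$ is a
polynomial of bidegree at most $(n,m)$, and $|g|\leq(1+|c|)|p|$ at the
zeros of $q$ on $\T^2$. Lemma \ref{roots} and (R2) now give
\[
|R_g|\leq(1+|c|)^m|R_p|\quad\text{on }\T.
\]
So $R_g$ vanishes at the $2nm$ zeros of $R_p$, with at least the same
multiplicities. By (R2) it also vanishes at $z_0$. This is more zeros
than (R1) allows, unless $R_g\equiv0$.

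By (R3), $q$ divides $g$, and comparing bidegrees gives $g=bq$ for a
constant $b$. Thus
\[
v=(b+c)p-b\tilde{p}.
\]
Since $v_{00}=v_{nm}=0$, it follows from \eqref{corners} that $b+c=0$
and $b=0$. Hence $v=0$, and $f$ is an extreme point. \qed

\section{Example with a reducible denominator}\label{secexample}

\begin{proof}[Proof of Proposition \ref{reducible}]
Here $(n,m)=(2,2)$, $\tilde{p}=2z^2w^2-z^2-w^2$, and
\[
q=2(1-zw)(1+zw),\qquad f=\frac{(1-z^2)(1-w^2)}{1-z^2w^2}.
\]
For $\sigma=\pm1$ we have
\begin{equation}\label{restrict}
z^2p(z,\sigma/z)=-(z^2-1)^2.
\end{equation}
So neither factor of $q$ divides $p$, and therefore $p$ and $\tilde{p}$
are relatively prime. As $p$ has no zeros in $\D^2$, it is scattering
stable.

Suppose $f\pm h\in PRP_2$, and let $v=qh/2$. By Proposition
\ref{perturb} and \eqref{restrict}, $z^2v(z,\sigma/z)$ is a polynomial
of degree at most $4$ whose modulus on $\T$ is at most $|z^2-1|^2$. It
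is therefore a constant multiple of $(z^2-1)^2$. The constant is the
coefficient of $z^4$, which is $v_{20}$ for both choices of $\sigma$.
Hence $v+v_{20}p$ vanishes on both curves $zw=\pm1$, and so it is a
constant multiple of $q$. Now $v$ is a linear combination of $p$ and
$\tilde{p}$ with $v_{00}=v_{22}=0$, and \eqref{corners} gives $v=0$.
\end{proof}

The rational inner function $\tilde{p}/p$ of this example appears in
\cite{ABBCS} for a different purpose. By \eqref{restrict}, $p$ and
$\tilde{p}$ meet with multiplicity $2$ at each of the four points
$(\pm1,\pm1)$, so $p$ is saturated. The example therefore does not
address the other half of Knese's conjecture.

\end{document}
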